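\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dDisc}{{\rm dDisc}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf All-order Solution of the Heavy-light Bootstrap}

\vspace{25pt}

\underline{ABSTRACT}
\end{center}

We solve the near-lightcone heavy-light bootstrap to all orders in $\mu\sim\Delta_H/C_T$ and in every dimension $d\geq3$. We show that the algorithm which applies the Lorentzian inversion formula alternately in the two channels is well defined at every order, and that its output is the heat kernel of a radial oscillator with an anharmonic term of degree $d$. The perturbative spectrum of the oscillator gives the large spin double-twist data. The sum of all lowest-twist operators $T^k$ is proportional to the $k$-th moment of one positive random variable. The proof uses neither an ansatz nor a bulk dual. In all even dimensions we then prove the two conjectures of Karlsson, Kulaxizi, Parnachev and Tadi\'c: the $T^k$ contribution is a finite sum of products of $k$ hypergeometric functions, and the sum over $k$ exponentiates. We also determine the exact radius of convergence of the sum over $k$ for every $d$ and every cross ratio. As an example, we give the lowest-twist $T^3$ OPE coefficients in $d=4$ in closed form at all spins.

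\tableofcontents

\section{Introduction}

In two dimensions, the exchange of any number of stress-tensors between a heavy and a light operator is summed by the Virasoro vacuum block. At large central charge this block is known explicitly, and it describes a probe in a black hole geometry \cite{FKW}. In $d\geq3$ no such symmetry is available. Nevertheless, holographic calculations show that the multi-stress-tensors $T^k$ of lowest twist $k(d-2)$ have OPE coefficients that are insensitive to higher-curvature terms \cite{FH,FHL}. These operators control the heavy-light four-point function near the lightcone, so their sum is the natural analogue of the vacuum block.

There are two CFT approaches to this sum. Following \cite{KNP1,KNP2}, Karlsson, Kulaxizi, Parnachev and Tadi\'c \cite{KKPT} conjectured that in even $d$ the order $\mu^k$ is a sum of products of $k$ hypergeometric functions, and that the full sum exponentiates. They verified both statements through $T^3$ in $d=4$ and through $T^2$ in $d=6$, and extended the ansatz to subleading twist in \cite{KKPT2}. Li \cite{Li} dispensed with the ansatz by using the Lorentzian inversion formula \cite{CH} in each channel in turn. His algorithm was carried out through $T^2$ in general $d$, where the answer is an infinite series, and for individual spins of $T^3$ in $d=4$; see also \cite{LZ}. That it continues consistently to all orders was argued in \cite{Li}, but not proved.

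Several all-order results have since been obtained with the help of holography. The geodesic approximation describes the lowest-twist sector at large $\Delta_L$ \cite{Par}, and Bohr--Sommerfeld quantization gives the double-twist spectrum at large $\Delta_L$ and spin \cite{DZ}. In $d=4$ the frequency space correlator is expressed by instanton partition functions \cite{DGILZ}. For negative integer $\Delta_L$ in $d=4$, Huang found and solved differential equations of null-state type \cite{Hu1}, and organized them by $\mathfrak{sl}_2$ matrices \cite{Hu2}. The growth of multi-stress-tensor coefficients for the planar black hole was studied in \cite{CLPV}. To our knowledge, the bootstrap recursion itself has not been solved for $d\geq3$, and the conjectures of \cite{KKPT} have remained open.

In this paper we solve the recursion. We write down a quantum mechanical model whose heat kernel has the form required by one channel. A change of time variable shows that it also has the form required by the other channel, and that it obeys the inversion formula. Since each step of the algorithm has a unique output, the model is the solution. The solution is explicit enough to settle the conjectures of \cite{KKPT} and to locate the radius of convergence in $\mu$.

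Section \ref{gene} fixes notation, recalls the algorithm and lists our conclusions. Section \ref{sol} solves the algorithm. Section \ref{even} treats even dimensions, with $T^3$ in $d=4$ as an example. Section \ref{conv} deals with the sum over $k$, and section \ref{concl} with open questions. The estimates behind the spectral expansion are in Appendix \ref{app}.

\section{Generalities}
\label{gene}

\subsection{Conformal blocks}

We use the variables
\be
z=e^{-t}\,,\qquad u=\coth\frac t2\,,\qquad \varphi_t(\sigma)=\frac{\sinh(t/2)}{\cosh\sigma+\cosh(t/2)}\,.
\ee
The collinear block of weight $H$ has three equivalent forms,
\be
f_H(t)=(1-z)^H\,{}_2F_1(H,H;2H;1-z)=2N_H\,Q_{H-1}(u)=N_H\int_{-\infty}^{\infty}d\sigma\,\varphi_t(\sigma)^H\,,
\label{block}
\ee
where $N_H=\Gamma(2H)/\Gamma(H)^2$ and $Q$ is the Legendre function of the second kind. The last form is Euler's integral with integration variable $(1+\sqrt z\,e^{-\sigma})^{-1}$. It shows that $t^{-H}f_H$ is even and holomorphic in the strip $|\im t|<2\pi$. Its value at $t=0$ is $1$.

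For $\re t>0$ the monodromy around $z=0$ is
\be
f_H(t\pm2\pi i)=f_H(t)\pm2\pi i\,N_H\,(1-z)^H{}_2F_1(H,H;1;z)\,.
\label{mono}
\ee
For $H>1/2$ and $t\to0$,
\be
(1-z)^H{}_2F_1(H,H;1;z)\sim N'_H\,t^{1-H}\,,\qquad N'_H=\frac{\Gamma(2H-1)}{\Gamma(H)^2}\,.
\label{mono2}
\ee

\subsection{Lorentzian inversion formula}

For pairwise identical scalars the double-discontinuity is
\be
\dDisc\,F(t)=F(t)-\tfrac12F(t+2\pi i)-\tfrac12F(t-2\pi i)\,.
\ee
At leading twist and even spin, the inversion formula \cite{CH} for $F=\sum_Hc_Hf_H$ reads
\be
c_H=\frac1{\pi^2N_HN_H'}\int_0^\infty\frac{dt\,f_H(t)}{4\sinh^2(t/2)}\,\dDisc\,F
=\frac{1}{\pi^2N'_H}\int_1^\infty du\,Q_{H-1}(u)\,\dDisc\,F\,.
\label{inv}
\ee

\subsection{Heavy-light four-point function}

We consider $\langle\cO_H(\infty)\cO_L(1)\cO_L(z,\bar z)\cO_H(0)\rangle$ as $\bar z\to1$. This is the frame of \cite{KKPT,LZ}. As in \cite{Li}, the channel $\cO_L\times\cO_L$ is called HHLL and the channel $\cO_H\times\cO_L$ is called HLLH. We abbreviate
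\be
\Delta=\Delta_L\,,\quad h=\frac d2\,,\quad a=\Delta-h+1\,,\quad
\mu=\frac{4\Gamma(d+2)}{(d-1)^2\Gamma(h)^2}\frac{\Delta_H}{C_T}\,,\quad w=\mu(1-\bar z)^{h-1}\,.
\ee

In HHLL, the lowest-twist multi-stress-tensors contribute
\be
\frac{1}{[(1-z)(1-\bar z)]^{\Delta}}\sum_{k\geq0}w^kG_k(t)\,,\qquad
G_k=\sum_{J=2k,\,2k+2,\ldots}c_{k,J}\,f_{k(h-1)+J}\,.
\label{HHLL}
\ee
Here $G_0=1$, and the Ward identity fixes
\be
G_1=\frac{\Delta}{4N_{h+1}}\,f_{h+1}\,.
\label{ward}
\ee

In HLLH, the double-twist operators $[\cO_H\cO_L]_{n,J'}$ with $\Delta_H\gg J'\gg1$ have twists $\Delta_H+\Delta+2\epsilon_n(g)$ and OPE coefficients $J'^{\Delta-1}p_n(g)/\Gamma(\Delta)$, where $g=\mu J'^{1-h}$. Both functions are formal power series,
\be
\epsilon_n=n+\sum_{k\geq1}g^k\epsilon_n^{(k)}\,,\qquad p_n=\frac{(a)_n}{n!}+\sum_{k\geq1}g^kp_n^{(k)}\,.
\ee
The anomalous dimension is $2(\epsilon_n-n)$. The heavy block reduces to $z^{\epsilon_n}\bar z^{J'}(1-z)^{1-h}$. Integrating over $J'$, with analytic continuation in $\Delta$ where needed, gives the crossing equation \cite{Li,KKPT}
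\be
G_k=\Gamma_k\,(1-z)^aK_k\,,\qquad \sum_kg^kK_k(t)=\sum_np_n(g)\,e^{-t\epsilon_n(g)}\,,\qquad
\Gamma_k\equiv\frac{\Gamma(\Delta-k(h-1))}{\Gamma(\Delta)}\,.
\label{cross}
\ee

The algorithm of \cite{Li} starts from (\ref{ward}) and repeats three steps.
\begin{itemize}
\item[1.] Given $G_k$, read off $p_n^{(k)}$ and $\epsilon_n^{(k)}$ from the terms $z^n$ and $tz^n$ of (\ref{cross}).
\item[2.] The data through order $k$ fix $K_{k+1}$ up to terms $z^n$ and $tz^n$, so they fix $\dDisc\,G_{k+1}$. Use (\ref{inv}) to compute $c_{k+1,J}$ for all even $J\geq2k+2$.
\item[3.] Sum the blocks to obtain $G_{k+1}$.
\end{itemize}
In \cite{Li}, step 1 is phrased as an inversion in HLLH. For $\Delta_H\gg J'\gg1$ the kernel of that inversion supplies a factor $(1-z)^{h-1}$, its $\bar z$ integral undoes the integral over $J'$, and its $z$ integral extracts the powers of $z$. The two formulations therefore agree.

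It is not evident that the sums and integrals in these steps converge. Nor is it evident that step 3 returns a function with the logarithms that were fed into step 2. Both facts are part of our result.

\begin{itemize}
\item[] {\bf Assumptions:}
\item[a.] The CFT data are those defined by the algorithm. As in \cite{Li}, this presumes that the double-twist operators do not mix and that the inversion formula applies for $J\geq2k$. It is a restriction on the theory, since non-minimal bulk couplings are known to change the lowest-twist coefficients \cite{FHMPS}.
\item[b.] $d\geq3$, $\Delta>h-1$, and $2\Delta$ is not an integer. Thus $a>0$, and every $\Gamma_k$ is finite and nonzero.
\end{itemize}

\begin{itemize}
\item[] {\bf Main conclusions:}
\item[1.] The algorithm is well defined at every order, and its output satisfies (\ref{cross}). The HLLH data are the Rayleigh--Schr\"odinger eigenvalues $\epsilon_n$ and the weights $p_n=\psi_n(0)^2/\langle\psi_n,\psi_n\rangle$ of the eigenfunctions $\psi_n$ of
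\be
\cH=\cN-\frac g4\,\rho^{h}\,,\qquad \cN=-\rho\,\partial_\rho^2-(a-\rho)\,\partial_\rho\,,
\label{ham}
\ee
with measure $dm=\rho^{a-1}e^{-\rho}d\rho/\Gamma(a)$ on $\rho>0$. The HHLL sum is
\be
G_k(t)=\frac{\Gamma_k}{4^k\,k!}\,\E\big[\cA_t^{\,k}\big]\,,\qquad
\cA_t=\int_{-\infty}^\infty d\sigma\,\varphi_t(\sigma)^{h+1}X(\sigma)^h\,,
\label{main}
\ee
where $X$ is the stationary Markov process generated by $-\cN$.

\item[2.] For every even $d$ and every $k$,
\be
G_k=\sum_{\substack{i_1+\cdots+i_k=k(h+1)\\ i_p\in\mathbb Z_{\geq1}}}A_{i_1\cdots i_k}\,f_{i_1}\cdots f_{i_k}\,,
\label{ansatz}
\ee
where $A_{i_1\cdots i_k}/\Gamma_k$ is a polynomial in $\Delta$. Moreover $\sum_kw^kG_k=\exp(\Delta\sum_kw^kF_k)$, where each $F_k$ has the form (\ref{ansatz}) with coefficients that are rational in $\Delta$ and bounded as $\Delta\to\infty$.

\item[3.] For every $d\geq3$ and $t>0$, the series $\sum_kw^kG_k(t)$ has a finite, nonzero radius of convergence. It is independent of $\Delta$ and is given by (\ref{radius}).
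\end{itemize}

\section{Bootstrapping heavy-light: the solution}
\label{sol}

The operator (\ref{ham}) is suggested by holography. It formally arises from the radial wave equation on AdS-Schwarzschild by setting $\rho=J'/r^2$ and taking $J'\to\infty$ at fixed $g$. Low orders of bulk perturbation theory at large spin were computed in \cite{FKW,KNP1}, and the $\mathfrak{sl}_2$ matrices of \cite{Hu2} have a similar structure. We make no use of this origin. In this section $K_k$ and $G_k$ denote quantities defined by the oscillator, until we identify them with the output of the algorithm in section \ref{induction}.

\subsection{The HLLH channel}

The eigenfunctions of $\cN$ are the Laguerre polynomials $L_n^{(a-1)}$. Their eigenvalues are $n$ and their weights are $(a)_n/n!$, which are the free double-twist data. Let $T_s=e^{-s\cN}$. Its kernel with respect to $dm$ satisfies
\be
T_s(0,\rho)=(1-e^{-s})^{-a}\exp\Big(-\frac{\rho}{e^s-1}\Big)\,.
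\label{T0}
\ee

We define $K_k(t)$ as the coefficient of $g^k$ in the Dyson series for the kernel $e^{-t\cH}(0,0)$, and set $G_k=\Gamma_k(1-z)^aK_k$. Dividing the Dyson series by $T_t(0,0)=(1-z)^{-a}$ turns it into an expectation value,
\be
G_k(t)=\frac{\Gamma_k}{4^kk!}\,\E\Big[\Big(\int_0^tds\,\rho(s)^h\Big)^k\Big]\,.
\label{FK}
\ee
Here $\rho(s)$ is the process generated by $-\cN$, conditioned on $\rho(0)=\rho(t)=0$.

\medskip\noindent{\bf Lemma 1.} {\it The function $K_k$ is holomorphic for $\re t>0$. There it equals the convergent sum over $n$ of the coefficient of $g^k$ in $p_ne^{-t\epsilon_n}$, with $p_n$ and $\epsilon_n$ taken from (\ref{ham}). In the region $|\im t|\leq3\pi$, it grows at most polynomially as $\re t\to\infty$, and it is $O((\re t)^{-M})$ as $\re t\to0$ for some $M=M(k)$.}

\medskip
This is the spectral expansion of a heat kernel, order by order in $g$. It needs some care because $\rho^h$ is unbounded and, for odd $d$, not smooth. The proof is in Appendix \ref{app}. By Lemma 1, the oscillator has the HLLH form (\ref{cross}).

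\subsection{The HHLL channel}

The semigroup maps exponentials to exponentials:
\be
T_s\,e^{-\lambda\rho}=D^{-a}\exp\big(-\lambda e^{-s}\rho/D\big)\,,\qquad D=1+\lambda(1-e^{-s})\,,
\label{Texp}
\ee
as one checks by differentiating in $s$. By (\ref{T0}) and (\ref{Texp}), a joint Laplace transform of the $\rho(s_i)$ is the $(-a)$-th power of a function independent of $a$. We can find this function at $a=1/2$. There $\rho=y^2/2$, and $y$ is the Ornstein--Uhlenbeck process with stationary covariance $e^{-|s-s'|/2}$. Hence for all $a>0$
\be
\E\exp\Big(-\sum_i\lambda_i\rho(s_i)\Big)=\det\big(\delta_{ij}+\lambda_iC(s_i,s_j)\big)^{-a}\,,
\label{det}
\ee
where $C$ is the covariance of $y$ conditioned to vanish at $0$ and $t$,
\be
C(s,s')=\frac{2\sinh\frac s2\,\sinh\frac{t-s'}2}{\sinh\frac t2}\qquad(s\leq s')\,.
\label{cov}
\ee
Formulas of this kind are classical for Bessel bridges \cite{PY}. The stationary process $X$ obeys (\ref{det}) with $C$ replaced by $e^{-|\sigma-\sigma'|/2}$.

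Now introduce the time variable $\sigma$ by $e^\sigma=\sinh\frac s2/\sinh\frac{t-s}2$. It maps $(0,t)$ onto the real line, and direct computation gives
\be
\frac{ds}{d\sigma}=C(s,s)=\varphi_t(\sigma)\,,\qquad
C(s,s')=\sqrt{\varphi_t(\sigma)\varphi_t(\sigma')}\;e^{-|\sigma-\sigma'|/2}\,.
\ee
By (\ref{det}), the process $\rho(s)$ has the same law as $\varphi_t(\sigma)X(\sigma)$. Substituting into (\ref{FK}) gives (\ref{main}).

In (\ref{main}), all dependence on $t$ is in the factors $\varphi_t$. The correlator of $X$ is bounded by H\"older's inequality,
\be
0<\E\big[X(\sigma_1)^h\cdots X(\sigma_k)^h\big]\leq\E\big[X^{kh}\big]=\frac{\Gamma(a+kh)}{\Gamma(a)}\,.
\label{holder}
\ee
Therefore $t^{-k(h+1)}G_k$ is even and holomorphic in $|\im t|<2\pi$. Its Taylor series can be rearranged uniquely into blocks of weights $k(h+1)+\ell$ with even $\ell\geq0$. These are exactly the weights $k(h-1)+J$ with even $J\geq2k$ in (\ref{HHLL}).

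For $k=1$ we have $\Gamma_1\,\E[X^h]=\Delta$. Then (\ref{main}) and (\ref{block}) give $G_1=\Delta f_{h+1}/(4N_{h+1})$, which is the Ward identity (\ref{ward}).

\subsection{Validity of the inversion formula}

The spins for which (\ref{inv}) holds depend on the growth in the Regge limit $t\to\pm2\pi i$. This growth increases with $k$. We claim that for every $\eta>0$
\be
G_k(t)=O\big(|t\mp2\pi i|^{-kh-\eta}\big)\qquad\text{as }t\to\pm2\pi i\,,\quad \re t\geq0\,,\quad|\im t|\leq2\pi\,.
\label{regge}
\ee

By complex conjugation it is enough to treat $t=2\pi i+\tau$. First let $-\pi/2\leq\arg\tau\leq-\delta$ with $\delta>0$. For small $\tau$ we have $|\cosh\sigma-\cosh(\tau/2)|\geq c_\delta(\sigma^2+|\tau|^2)$, so $\int d\sigma\,|\varphi_t|^{h+1}=O(|\tau|^{-h})$. With (\ref{holder}), this gives $G_k=O(|\tau|^{-kh})$.

In the sector $-\delta\leq\arg\tau\leq\pi/4$, Lemma 1 gives $G_k=O(|\tau|^{-M})$. Consider there the function
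\be
\tau^{kh}\,G_k(2\pi i+\tau)\,\exp\big[-iM(\log\tau+i\delta)^2\big]\,.
\ee
The last factor has modulus $|\tau|^{2M(\arg\tau+\delta)}$. The function is thus bounded on both edges of the sector near $\tau=0$, and it grows at most like a power inside. By the Phragm\'en--Lindel\"of principle it is bounded. So $G_k=O(|\tau|^{-kh-2M\delta})$ for $-\delta\leq\arg\tau\leq0$. Since $\delta$ is arbitrary, (\ref{regge}) follows.

We next prove the inversion formula for functions of this type. The argument is a one-variable version of the contour deformation in \cite{CH}.

\medskip\noindent{\bf Lemma 2.} {\it Let $H_0>1$, and let $t^{-H_0}F(t)$ be even and holomorphic in $|\im t|<2\pi$. Suppose that $F$ continues holomorphically to $\re t>0$. In the half-strip $\re t\geq0$, $|\im t|\leq2\pi$, suppose that $F$ grows at most polynomially at infinity and is $O(|t\mp2\pi i|^{-\beta})$ near $\pm2\pi i$. If $H-H_0$ is a non-negative even integer and $H>\beta+1$, then the integral (\ref{inv}) converges absolutely and equals the coefficient $c_H$ of $f_H$ in $F$.}

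\medskip\noindent{\it Proof.} By (\ref{mono}) and (\ref{mono2}), a block of weight $H'\leq H-2$ has no double-discontinuity and satisfies the hypotheses with exponent $H'-1<H-1$. Subtracting these blocks, we may assume $F=c_Ht^H(1+O(t^2))$.

Put $\omega(t)=1/(4\sinh^2\frac t2)$, which is even and $2\pi i$-periodic. The integrand $\omega f_H\,\dDisc\,F$ is integrable at $t=0$ because $H>\beta+1$, and it decays exponentially at infinity. Its two shifted terms are
\be
-\frac12\int_{\pm2\pi i}^{\pm2\pi i+\infty}ds\;\omega(s)\,f_H(s\mp2\pi i)\,F(s)\,.
\ee
Deform each path so that it runs along the imaginary axis to $\pm i\varepsilon$, along a quarter circle to $\varepsilon$, and along the real axis to infinity. The condition $H>\beta+1$ allows this at the corners $\pm2\pi i$.

On the real axis, $f_H(s-2\pi i)+f_H(s+2\pi i)=2f_H(s)$. These pieces cancel the unshifted term, except for its integral over $(0,\varepsilon)$, which tends to zero.

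On the imaginary axis, put $s=\pm i\theta$. By the parity of $F$ and $f_H$, the two integrands are the same function of $\theta$ multiplied by $\pm i\,e^{\mp i\pi(H-H_0)/2}$. They cancel because $H-H_0$ is even.

On the quarter circles, (\ref{mono}) and (\ref{mono2}) show that the integrand is asymptotic to $\mp2\pi iN_HN_H'c_H/s$, while $\int ds/s=\mp i\pi/2$. Including the factor $-\frac12$, each contributes $\frac12\pi^2N_HN'_Hc_H$ as $\varepsilon\to0$. Their sum gives (\ref{inv}). $\square$

\medskip
For $G_k$ we have $H=k(h-1)+J$ and $\beta=kh+\eta$. The condition in Lemma 2 becomes
\be
J>k+1\,.
\ee
This is more restrictive than the condition $J>1$ invoked in \cite{Li}. It still holds for all $J\geq2k$ when $k\geq2$.

It remains to check that the block expansion converges. The function $Q_{H-1}(u)$ is positive and decreasing in $H$ for $u>1$. Hence (\ref{inv}) gives $c_{k,J}=O(1/N'_H)=O(H^{1/2}4^{-H})$. With $r=\tanh(t/4)$, the block is
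\be
f_H=(4r)^H{}_2F_1\big(\tfrac12,H;H+\tfrac12;r^2\big)\,,\qquad |f_H|\leq|4r|^H(1-|r|^2)^{-1/2}\,.
\ee
The sum over $J$ therefore converges locally uniformly for $|r|<1$, which includes all $t>0$. It has the same expansion at $t=0$ as $G_k$, so it equals $G_k$.

\subsection{Solving the algorithm}
\label{induction}

We now prove conclusion 1 by induction. The oscillator has the same $G_1$ as the algorithm. Suppose the two agree through $G_k$. By Lemma 1, step 1 returns the oscillator data through order $k$, and the input of step 2 is the double-discontinuity of the oscillator's $G_{k+1}$. By Lemma 2 and (\ref{regge}), the inversion integrals converge and return its block coefficients. By the last paragraph of the previous subsection, step 3 converges and returns the oscillator's $G_{k+1}$. This completes the induction.

\subsection{Comments on $\Delta_L$ poles and known results}

The expectation value in (\ref{main}) is finite and positive for every $a>0$. So $\Gamma_k$ is the only source of poles for $\Delta>h-1$, and none of its poles in that range is cancelled. This confirms the pattern of poles described in \cite{Li}.

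In $d=4$, the only nonzero squared matrix elements of $\rho^2$ from the ground state to excited states are $4a(a+1)^2$ for $n=1$ and $2a(a+1)$ for $n=2$. The leading-twist anomalous dimension is then
\be
2\epsilon_0=-\frac{\Delta(\Delta-1)}2\,g-\frac{\Delta(\Delta-1)(4\Delta+1)}8\,g^2+O(g^3)\,,
\ee
in agreement with \cite{KNP1,KKPT,Li}.

There is also a check at all orders. Let $t=2\pi i+\tau$ approach $2\pi i$ along a ray inside the strip. The integral $\cA_t$ localizes at $\sigma=0$, and the bound (\ref{holder}) is saturated. Using (\ref{block}), (\ref{mono}) and (\ref{mono2}),
\be
G_k\sim\frac{\Gamma_k}{k!}\,\frac{\Gamma(a+kh)}{\Gamma(a)}\left(\frac{i\pi\,\Gamma(d+1)}{2\,\Gamma(h+1)^2\,\tau^h}\right)^k.
\ee
For $d=4$ this is the shockwave result, eq.~(45) of \cite{FHL}.

\section{Even dimensions}
\label{even}

In this section $h$ is an integer and $L=kh$. Differentiating (\ref{det}) gives Wick's theorem,
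\be
\E\big[\rho(s_1)\cdots\rho(s_L)\big]=\sum_{\pi\in S_L}a^{\#\text{cycles}(\pi)}\prod_{i=1}^LC(s_i,s_{\pi(i)})\,.
\label{wick}
\ee
By (\ref{FK}), $G_k/\Gamma_k$ is therefore a finite sum of Feynman integrals
\be
I(t)=\int_{[0,t]^k}d^ks\prod_{\text{lines }(ij)}C(s_i,s_j)\,,
\label{graph}
\ee
with coefficients polynomial in $\Delta$. Each graph has $k$ vertices and $L$ lines, and $2h$ line ends meet at every vertex. We will show that each such integral has the form (\ref{ansatz}).

\subsection{Products of hypergeometric functions}

\noindent{\bf Lemma 3.} {\it The integral (\ref{graph}) is $O(t^{L+k})$ as $t\to0$. It is a linear combination of the monomials}
\be
t^ju^i\,,\qquad0\leq j\leq k\,,\qquad0\leq i\leq L-k+j\,,\qquad i\equiv L-k+j\pmod 2\,.
\label{monos}
\ee

\noindent{\it Proof.} Since $0\leq C\leq\tanh(t/4)$, we have
\be
0\leq I(t)\leq t^k\tanh^L(t/4)\,,
\label{Ibound}
\ee
which gives the first claim. For the second, split the propagator as
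\be
C(s,s')=2\sinh\frac{s_<}2\cosh\frac{s_>}2-2u\sinh\frac s2\sinh\frac{s'}2\,,
\label{split}
\ee
where $s_<$ and $s_>$ are the smaller and larger of $s,s'$. Consider a term in which $r$ lines carry the first part of (\ref{split}). It comes with the factor $u^{L-r}$. The second part factorizes, so the integral factorizes over the connected components of the subgraph made of all $k$ vertices and these $r$ lines. There are at least $k-r$ components.

For each ordering of the vertices in a component, the integrand is a Laurent polynomial in the $e^{s_i}$, because every vertex has an even number of line ends. The integral of a component is thus a polynomial in $t$ and $e^{\pm t}$ that vanishes at $t=0$. Its degree in $t$ is at most its number of vertices. It follows that
\be
I(t)=\sum_{j=0}^kt^jR_j(e^t)\,,
\ee
where the $R_j$ are rational, with poles only at $e^t=0,1,\infty$.

Now regard the explicit powers of $t$ as powers of an independent variable $T$, and expand $\sum_jT^jR_j(e^t)$ around $T=t=0$. Each component has total order at least $1$, and $u$ has order $-1$. Every term therefore has total order at least $(k-r)-(L-r)=k-L$. Hence the pole of $R_j$ at $e^t=1$ has order at most $L-k+j$.

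By (\ref{Ibound}), $R_j$ has no pole at $e^t=\infty$. Rescaling $s_i\to ts_i$ in (\ref{graph}) shows that $I(-t)=(-1)^{L+k}I(t)$. Since $t$ is transcendental over the rational functions of $e^t$, this implies $R_j(e^{-t})=(-1)^{L+k-j}R_j(e^t)$. So $R_j$ has no pole at $e^t=0$ either. It is a polynomial in $u$ with the degree and parity stated in (\ref{monos}). $\square$

\medskip\noindent{\bf Lemma 4.} {\it A linear combination of the monomials (\ref{monos}) that is $O(t^{L+k})$ as $t\to0$ is a linear combination of products $Q_{n_1}(u)\cdots Q_{n_k}(u)$ with $n_p\geq0$ and $\sum_pn_p=L$.}

\medskip\noindent{\it Proof.} Define $q_n=Q_n(u)$ for $n\geq0$, and $q_n=u^{-n-1}$ for $n<0$. In particular $q_0=t/2$ and $q_{-1}=1$. As $t\to0$, each $q_n$ is asymptotic to a nonzero multiple of $t^{n+1}$. The Legendre recursion extends to all integers $n$:
\be
u\,q_n=\alpha_nq_{n+1}+\beta_nq_{n-1}\,,\qquad
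(\alpha_n,\beta_n)=\begin{cases}\big(\frac{n+1}{2n+1},\frac n{2n+1}\big)&n>0\,,\\ (1,1)&n=0\,,\\ (0,1)&n<0\,.\end{cases}
\label{rec}
\ee
Note that $\beta_n$ never vanishes.

Assign to a product $q_{n_1}\cdots q_{n_k}$ the \emph{level} $\sum n_p$ and the \emph{size} $\sum|n_p|$. Call it admissible if its size is at most $L$ and has the same parity as $L$. We have $t^ju^i=2^ju^iq_0^jq_{-1}^{k-j}$, and multiplication by $u$ changes the size by $\pm1$. So each monomial (\ref{monos}) is a combination of admissible products.

Applying (\ref{rec}) to the two sides of $(uq_m)q_n=q_m(uq_n)$ gives
\be
\beta_m\,q_{m-1}q_n-\beta_n\,q_mq_{n-1}=\alpha_n\,q_mq_{n+1}-\alpha_m\,q_{m+1}q_n\,.
\label{exch}
\ee
We may thus replace a pair of indices $(m-1,n)$ by $(m,n-1)$, at the cost of terms whose level is higher by $2$. Take an admissible product of level $l<L$, and apply this move as follows.
\begin{itemize}
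\item[(i)] If indices of both signs occur, choose $m-1<0<n$. The move lowers the size by $2$. The extra term $(m,n+1)$ has the original size. The extra term $(m+1,n)$ occurs only for $m=0$, when it also has the original size. Repeat until case (ii) or (iii) is reached.
\item[(ii)] If all indices are non-negative, the size is $l\leq L-2$. Move units from the other indices to the first one. The extra terms have size $l+2\leq L$.
\item[(iii)] If all indices are non-positive, let $n$ be the first index and $m-1<0$ another one. The move preserves the size. The extra terms occur only for $n=0$ or $m=0$, and then they have the original size.
\end{itemize}
All products met in this process are admissible. The original product is therefore a multiple of $q_l\,q_0^{k-1}$ plus admissible products of level $l+2$.

Iterating, any combination of the monomials (\ref{monos}) equals $\sum_{l<L}b_l\,q_l\,q_0^{k-1}$ plus admissible products of level $L$. The latter have only non-negative indices and are $O(t^{L+k})$. The functions $q_l\,q_0^{k-1}$ start at the distinct powers $t^{l+k}$ with $l<L$. If the whole combination is $O(t^{L+k})$, every $b_l$ must vanish. $\square$

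\medskip
By (\ref{block}), $Q_n$ is proportional to $f_{n+1}$, and $\sum_p(n_p+1)=k(h+1)$. Lemmas 3 and 4 thus prove (\ref{ansatz}), which is the ansatz (1.15) of \cite{KKPT}.

\subsection{Exponentiation}

A product of expressions of the form (\ref{ansatz}) at orders $k$ and $k'$ has that form at order $k+k'$. So the coefficients $F_k$ of $\Delta^{-1}\log\sum_kw^kG_k$ also have this form, with coefficients rational in $\Delta$. We must show that they stay bounded as $\Delta\to\infty$.

Write $\log\E\,e^{g\cA_t/4}=\sum_kg^kW_k$, where $W_k$ is a sum over connected graphs. Each of the $kh$ factors of $\rho$ in (\ref{wick}) belongs to one vertex and to one cycle. These factors are therefore the edges of a connected bipartite graph on the vertices and the cycles. Hence there are at most $k(h-1)+1$ cycles, and $\hat W_k=W_k/\Delta^{k(h-1)+1}$ is bounded at large $\Delta$.

Fix an order in $w$ and take $\Delta$ large. Then $\Gamma_k$ is the average of $(\Delta x)^{-k(h-1)}$ with the normalized weight $e^{-\Delta(x-\log x)}dx/x$ on $x>0$. To the chosen order,
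\be
\sum_kw^kG_k=\Big\langle\exp\Big(\Delta\sum_{k\geq1}w^k\,\hat W_k\,x^{-k(h-1)}\Big)\Big\rangle_x\,.
\ee
The logarithm of the right side is a sum of joint cumulants of powers of $x$. A cumulant with $j$ entries is multiplied by $\Delta^j$ and by bounded factors.

The function $x-\log x$ has a single nondegenerate minimum, at $x=1$. In the Laplace expansion around it, the cumulant is a sum of connected diagrams. Each propagator gives $1/\Delta$, and each vertex from the weight gives at most $\Delta$. A connected diagram with $j$ insertions and $v$ such vertices has at least $j+v-1$ propagators, so it is $O(\Delta^{1-j})$. The logarithm is therefore $O(\Delta)$ at each order in $w$. This proves eq.~(1.16) of \cite{KKPT} and completes conclusion 2.

\subsection{Example: lowest-twist $T^3$ in four dimensions}

The $T^3$ coefficients were computed spin by spin in \cite{Li}, and as a finite sum in \cite{KKPT}. Lemma 3 shows that $\dDisc\,G_3$ is a polynomial in $u$ plus $t$ times another polynomial. This leads to a closed form.

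Set $\nu=\Delta-2$, $x=2n+a$ and $v=(3x^2-\nu^2+1)/2$. The data through second order \cite{Li} can be written as
\be
\epsilon_n^{(1)}=-\frac v4\,,\qquad\epsilon_n^{(2)}=-\frac{x(17x^2-9\nu^2+19)}{32}\,,\qquad p_n^{(1)}=-\frac{3\Delta x}4\,\frac{(a)_n}{n!}\,.
\ee
Let $\langle\cdot\rangle$ denote the average over $n$ with weights $(1-z)^az^n(a)_n/n!$. We expand (\ref{cross}) to third order and use $\dDisc\,t^2=4\pi^2$ and $\dDisc\,t^3=12\pi^2t$. With $\lambda=(34-9\Delta)/3$, this gives
\be
\dDisc\,G_3=\frac{\pi^2\Gamma_3}{32}\Big[t\,\langle v^3\rangle+\lambda\,\langle xv^2\rangle-\frac{10}3(\nu^2-4)\langle xv\rangle\Big]\,.
\ee
Inserting $x$ in an average acts as the operator $\mathcal D=au+(u^2-1)\partial_u$. On the rescaled Legendre polynomials $\Pi_m=(a)_mP_m(u)$,
\be
(2m+1)\,\mathcal D\,\Pi_m=(m+1)\,\Pi_{m+1}+m(\nu^2-m^2)\,\Pi_{m-1}\,.
\ee
For example, $\langle v\rangle=\Pi_2$ and $\langle v^2\rangle=\frac{18}{35}\Pi_4+\frac27(\nu^2-16)\Pi_2+\frac15(\nu^2-1)(\nu^2-4)$. The square bracket becomes $t\sum_{m\text{ even}}b_m\Pi_m+\sum_{m\text{ odd}}b_m\Pi_m$, where
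\begin{align}
b_6&=\tfrac{18}{77}\,,& b_5&=\tfrac27\lambda\,,\nonumber\\
b_4&=\tfrac{108}{385}(\nu^2-36)\,,& b_3&=\tfrac25\lambda(\nu^2-16)-2(\nu^2-4)\,,\nonumber\\
b_2&=\tfrac37(\nu^4-17\nu^2+100)\,,& b_1&=\tfrac1{35}\lambda(\nu^2-4)(11\nu^2-71)-\tfrac43(\nu^2-4)^2\,,\nonumber\\
b_0&=\tfrac2{35}(\nu^2-1)(\nu^2-4)(\nu^2-16)\,.
\end{align}

Let $S_m=\sum_{i=1}^m1/i$ and $\Lambda_m=(J+2-m)(J+3+m)$. The inversion integral follows from the standard identities
\begin{gather}
\int_1^\infty Q_{J+2}P_m\,du=\frac1{\Lambda_m}\,,\qquad\int_1^\infty Q_{J+2}Q_m\,du=\frac{S_{J+2}-S_m}{\Lambda_m}\,,\nonumber\\
tP_m=2Q_m+\sum_{\substack{0\leq i<m\\ m-i\text{ odd}}}\frac{4(2i+1)\,P_i}{(m-i)(m+i+1)}\,.
\end{gather}
For all even $J\geq6$ we obtain
\be
c_{3,J}=\frac{\Gamma(J+3)^2}{32\,\Gamma(2J+5)}\,\frac{\Gamma(\Delta-3)}{\Gamma(\Delta)}\sum_{m=0}^6b_m\,(\Delta-1)_m\,I_m\,,
\label{T3}
\ee
where $I_m=1/\Lambda_m$ for odd $m$, and for even $m$
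\be
I_m=\frac{2(S_{J+2}-S_m)}{\Lambda_m}+\sum_{\substack{0<i<m\\ i\text{ odd}}}\frac{4(2i+1)}{(m-i)(m+i+1)\Lambda_i}\,.
\ee
Apart from the prefactor, the only non-rational dependence on $J$ is through the harmonic number $S_{J+2}$. At $J=6$ one has $(I_0,\ldots,I_6)=\big(\frac{761}{10080},\frac1{70},\frac{67}{840},\frac1{60},\frac{31}{336},\frac1{42},\frac18\big)$, and (\ref{T3}) becomes
\be
c_{3,6}=\frac{\Delta\,(1001\Delta^4+3575\Delta^3+7310\Delta^2+7500\Delta+3024)}{10378368000\,(\Delta-2)(\Delta-3)}\,,
\ee
as found in \cite{KKPT,Li}.

\section{Convergence in general dimension}
\label{conv}

We return to arbitrary $d\geq3$ and prove conclusion 3. The moments in (\ref{main}) grow factorially, as is familiar for anharmonic oscillators \cite{BW}. The factor $\Gamma_k$ compensates this growth exactly.

For $t>0$ define $\xi>1$ by
\be
t=4\int_0^1\frac{dv}{\sqrt{D_\xi(v)}}\,,\qquad D_\xi(v)=\xi(1-v^d)-(1-v^2)\,.
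\label{xi}
\ee
The right side decreases strictly from $\infty$ to $0$ as $\xi$ increases, so $\xi$ is unique. We will show that the radius of convergence of $\sum_kw^kG_k(t)$ is
\be
R(t)=\xi^{\,h}\left[(h-1)\int_0^1\frac{v^d\,dv}{\sqrt{D_\xi(v)}}\right]^{h-1}.
\label{radius}
\ee

\subsection{Reduction to a Sobolev constant}

Let $Z_a=(\int_0^t\rho^hds)^{1/h}$ be the $L^h$ norm of the conditioned process with parameter $a$. Let $\theta(a)$ be the supremum of those $\theta$ for which $\E\,e^{\theta Z_a}$ is finite.

By (\ref{det}), the process with parameter $a+a'$ is the sum of independent non-negative processes with parameters $a$ and $a'$. In this coupling $Z_a\leq Z_{a+a'}\leq Z_a+Z_{a'}$. Hence $\theta(a)$ is non-increasing and $\theta(2a)=\theta(a)$. So $\theta(a)$ does not depend on $a$.

At $a=1/2$ we have $Z=\frac12\|y\|_{L^d}^2$, where $y$ is Gaussian. Its covariance (\ref{cov}) is the Dirichlet Green function of $-\partial_s^2+\frac14$. We use the following standard result (\cite{LT}, Corollary 3.2). For a centered Gaussian vector $y$ in a separable Banach space, $\E\exp(\frac\theta2\|y\|^2)$ is finite exactly when $\theta\varsigma^2<1$. Here $\varsigma^2$ is the largest variance of a linear functional of norm one. Equivalently, $\varsigma$ is the largest norm on the unit ball of the Cameron--Martin space. Therefore
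\be
\theta(a)=\mathcal S(t)\equiv\min_{y(0)=y(t)=0}\ \frac{\int_0^t\big(y'^2+\frac14y^2\big)ds}{\big(\int_0^t|y|^dds\big)^{1/h}}\,.
\label{sob}
\ee

By the Cauchy--Hadamard formula, $\limsup_p(\E Z_a^p/p!)^{1/p}=1/\mathcal S$. The limit superior is the same along $p=kh$, because $(\E Z_a^p)^{1/p}$ is monotonic in $p$. Thus
\be
\limsup_{k\to\infty}\left(\frac{\E[\cA_t^{\,k}]}{\Gamma(kh+1)}\right)^{1/k}=\mathcal S^{-h}\,.
\ee
In the reflection formula for $\Gamma_k$, the factor $|\sin\pi(\Delta-k(h-1))|$ takes at most two values, and they are nonzero by assumption b. Stirling's formula then gives
\be
\lim_{k\to\infty}\left(\frac{|\Gamma_k|\,\Gamma(kh+1)}{k!}\right)^{1/k}=\frac{h^h}{(h-1)^{h-1}}\,.
\ee
Combining these limits with (\ref{main}), we find
\be
R(t)=\frac{4(h-1)^{h-1}}{h^h}\,\mathcal S(t)^h\,.
\label{RS}
\ee

\subsection{The radius of convergence}

The minimum in (\ref{sob}) is attained, since the Sobolev embedding on an interval is compact. A minimizer can be chosen positive in the interior. After rescaling it satisfies $y''=\frac14y-\frac h4y^{d-1}$.

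Multiplying by $y$ and integrating gives $\int(y'^2+\frac14y^2)=\frac h4\int y^d$. So (\ref{RS}) becomes
\be
R(t)=\Big(\frac{h-1}4\int_0^ty^d\,ds\Big)^{h-1}.
\ee
The first integral of the equation is $4y'^2=y^2-y^d+\text{const}$, and the constant is positive because $y'(0)\neq0$. Let $y_{\rm m}$ be the maximum of $y$, and set $y=y_{\rm m}v$ and $\xi=y_{\rm m}^{d-2}>1$. Then $4v'^2=D_\xi(v)$. The length of the interval gives (\ref{xi}), and
\be
\int_0^ty^d\,ds=4\,\xi^{h/(h-1)}\int_0^1\frac{v^d\,dv}{\sqrt{D_\xi(v)}}\,.
\ee
This proves (\ref{radius}).

By (\ref{sob}), $R(t)$ is non-increasing in $t$. Taking $\xi\to1$ gives
\be
R(\infty)=\Big[\frac12\,B\Big(\frac12,\frac d{d-2}\Big)\Big]^{(d-2)/2},
\ee
where $B$ is the Euler beta function. The lowest-twist sum thus converges for all $0<z<1$ whenever $|w|<R(\infty)$, and this bound is sharp. It equals $\sqrt{8/15}$ in $d=3$ and $2/3$ in $d=4$. In the opposite limit $t\to0$, the four-dimensional radius is $R\sim\Gamma(\frac14)^8/(48\pi^2t^3)$.

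\section{Conclusion and future directions}
\label{concl}

We have solved the heavy-light bootstrap algorithm of \cite{Li} at all orders and in all dimensions $d\geq3$. The large spin data are those of the oscillator (\ref{ham}), and the lowest-twist multi-stress-tensors sum to (\ref{main}). From this solution we proved the product form and the exponentiation conjectured in \cite{KKPT}, and found the radius of convergence of the sum over $k$. These are statements about the solution of the algorithm. Whether a given CFT satisfies assumption a is a separate question, which we have not addressed.

We mention three further problems.
\begin{itemize}
\item The ansatz of \cite{KKPT2} extends (\ref{ansatz}) to subleading twist. Lemmas 3 and 4 apply to individual graphs, so they may help to prove it once the $1/J'$ corrections to (\ref{ham}) are included.
\item At the poles of $\Gamma_k$, the multi-stress-tensors mix with $[\cO_L\cO_L]_{n,J}$ \cite{FH,LZ}. Equation (\ref{main}) gives the residues at all orders, but it does not give the finite parts of the mixed OPE coefficients.
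\item We have not determined the nature of the singularity at $|w|=R(t)$. It would be interesting to relate the minimizer of (\ref{sob}) to the bouncing geodesics of \cite{CLPV}.
\end{itemize}

\appendix
\section{Details of the spectral expansion}
\label{app}

Here we prove Lemma 1. Write $V=\rho^h/4$, $R(\epsilon)=(\cN-\epsilon)^{-1}$ and $R_j=R\,(VR)^j$, so that $(\cH-\epsilon)^{-1}=\sum_jg^jR_j$. Let $\|f\|_\kappa=\|e^{\kappa\rho}f\|$, where $\|\cdot\|$ is the norm of $L^2(dm)$. Constants may depend on $a$, $h$ and the order in $g$.

\subsection{Resolvent bounds}

We use the weighted estimate of Combes and Thomas \cite{CT}. We have
\be
e^{\kappa\rho}\,\cN\,e^{-\kappa\rho}-\cN=\kappa\,(2\rho\partial_\rho+a-\rho)-\kappa^2\rho\,.
\ee
In the orthonormal Laguerre basis, $\rho$ and $\rho\partial_\rho$ are tridiagonal with entries $O(n+1)$. For $|\kappa|\leq1$, the right side applied to $f$ therefore has norm at most $C|\kappa|\,\|(\cN+1)f\|$.

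Suppose $\epsilon$ is at distance at least $1/2$ from the non-negative integers. Then $\|R\|\leq2$ and $\|(\cN+1)R\|\leq3(1+|\epsilon|)$. For a small fixed $c\in(0,\frac12)$, the Neumann series gives
\be
\|R(\epsilon)f\|_\kappa\leq4\|f\|_\kappa\qquad\text{for }0\leq\kappa\leq\frac c{1+|\epsilon|}\,.
\ee
The series represents $e^{\kappa\rho}Re^{-\kappa\rho}$ for imaginary $\kappa$ by unitarity, and hence for real $\kappa$ by analyticity.

We also have $\|Vf\|_{\kappa'}\leq C(\kappa-\kappa')^{-h}\|f\|_\kappa$ for $\kappa'<\kappa$. Lowering the weight from $c/(1+|\epsilon|)$ to $0$ in $j$ equal steps gives
\be
\|R_j(\epsilon)f\|\leq C\,(1+|\epsilon|)^{jh}\,\|f\|_c\,.
\label{Rj}
\ee

Consider the space of functions with $\|f\|_\kappa<\infty$ for some $\kappa>0$. It contains all polynomially bounded functions. By the same estimates it is preserved by $V$ and by the reduced resolvent at any level $n$, which is an integral of $R(\epsilon)/(\epsilon-n)$ around that level. The Rayleigh--Schr\"odinger series $\epsilon_n$ and $\psi_n$ therefore exist at all orders. On the orthogonal complement of $\psi_n$, the formal resolvent is regular at $\epsilon=n$. So its singular part there is
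\be
(\cH-\epsilon)^{-1}f\ \simeq\ \frac{1}{\epsilon_n-\epsilon}\,\frac{\psi_n\langle\psi_n,f\rangle}{\langle\psi_n,\psi_n\rangle}\,,
\label{sing}
\ee
expanded in $g$.

\subsection{The sum over levels}

Let $f_1,f_2$ be polynomially bounded. The positive operators $T_s$ preserve such bounds uniformly in $s$. Hence the order $g^j$ of $\langle f_1,e^{-s\cH}f_2\rangle$ grows at most polynomially in $s$. Its Laplace transform is $\langle f_1,R_j(\epsilon)f_2\rangle$ for $\re\epsilon<0$.

By (\ref{Rj}), this transform can be inverted for $s>0$ on a contour that surrounds the positive axis at distance $1/2$. To justify the deformation, divide by a power of $\epsilon$, deform the Bromwich contour, and restore the power by differentiating in $s$. Using (\ref{Rj}) again, the contour can be split into the circles $|\epsilon-n|=1/2$. With (\ref{sing}), we obtain at each order in $g$
\be
\langle f_1,e^{-s\cH}f_2\rangle=\sum_ne^{-s\epsilon_n}\,\frac{\langle f_1,\psi_n\rangle\langle\psi_n,f_2\rangle}{\langle\psi_n,\psi_n\rangle}\,.
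\label{spec}
\ee
At order $g^j$, the $n$-th term is $e^{-ns}$ times a polynomial in $s$ of degree at most $j$. By (\ref{Rj}), the coefficients of this polynomial are bounded by $C(1+n)^{jh}\|f_1\|\,\|f_2\|_c$. The sum therefore converges and is holomorphic for $\re s>0$.

It remains to pass to the kernel at $\rho=0$. For $0<\tau\leq1$, let $\chi_\tau(\rho)=e^{-\tau\cH}(0,\rho)$. Its order $g^j$ is $T_\tau(0,\rho)/j!$ times the $j$-th moment of $\int_0^\tau V\,ds$, for the process conditioned to run from $0$ to $\rho$. The Gaussian argument leading to (\ref{det}) gives, for this process,
\be
\E\,e^{-\lambda\rho(s)}=(1+\lambda C_s)^{-a}\exp\Big(-\frac{\lambda\,m_s\,\rho}{1+\lambda C_s}\Big)\,,\qquad m_s=\frac{\sinh^2(s/2)}{\sinh^2(\tau/2)}\,,
\ee
where $C_s$ is $C(s,s)$ with $t=\tau$. Since $C_s\leq1$ and $m_s\leq1$, the $q$-th moment of $\rho(s)$ is $O((1+\rho)^q)$. By (\ref{T0}) and Jensen's inequality, the order $g^j$ of $\chi_\tau$ is at most $C\tau^{-a}(1+\rho)^{jh}$.

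The semigroup property gives
\be
e^{-t\cH}(0,0)=\langle\chi_\tau,e^{-(t-2\tau)\cH}\chi_\tau\rangle\,,\qquad\langle\chi_\tau,\psi_n\rangle=e^{-\tau\epsilon_n}\psi_n(0)\,.
\ee
Inserting these in (\ref{spec}) yields $\sum_np_ne^{-t\epsilon_n}$ for $\re t>2\tau$, and $\tau$ is arbitrarily small. Keeping $\tau$ fixed gives polynomial growth as $\re t\to\infty$. For $\re t\leq1$ and $|\im t|\leq3\pi$, the choice $\tau=\re t/4$ gives
\be
|K_k(t)|\leq C\,(\re t)^{-2a-kh-1}\,.
\ee
This proves Lemma 1.

\begin{thebibliography}{99}

\bibitem{FKW} A.~L.~Fitzpatrick, J.~Kaplan and M.~T.~Walters, ``Universality of long-distance AdS physics from the CFT bootstrap,'' arXiv:1403.6829.

\bibitem{FH} A.~L.~Fitzpatrick and K.-W.~Huang, ``Universal lowest-twist in CFTs from holography,'' arXiv:1903.05306.

\bibitem{FHL} A.~L.~Fitzpatrick, K.-W.~Huang and D.~Li, ``Probing universalities in $d>2$ CFTs: from black holes to shockwaves,'' arXiv:1907.10810.

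\bibitem{KNP1} M.~Kulaxizi, G.~S.~Ng and A.~Parnachev, ``Black holes, heavy states, phase shift and anomalous dimensions,'' arXiv:1812.03120.

\bibitem{KNP2} M.~Kulaxizi, G.~S.~Ng and A.~Parnachev, ``Subleading eikonal, AdS/CFT and double stress tensors,'' arXiv:1907.00867.

\bibitem{KKPT} R.~Karlsson, M.~Kulaxizi, A.~Parnachev and P.~Tadi\'c, ``Leading multi-stress tensors and conformal bootstrap,'' JHEP {\bf 01} (2020) 076, arXiv:1909.05775.

\bibitem{KKPT2} R.~Karlsson, M.~Kulaxizi, A.~Parnachev and P.~Tadi\'c, ``Stress tensor sector of conformal correlators,'' arXiv:2002.12254.

\bibitem{Li} Y.-Z.~Li, ``Heavy-light bootstrap from Lorentzian inversion formula,'' JHEP {\bf 07} (2020) 046, arXiv:1910.06357.

\bibitem{CH} S.~Caron-Huot, ``Analyticity in spin in conformal theories,'' arXiv:1703.00278.

\bibitem{LZ} Y.-Z.~Li and H.-Y.~Zhang, ``More on heavy-light bootstrap up to double-stress-tensor,'' arXiv:2004.04758.

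\bibitem{Par} A.~Parnachev, ``Near lightcone thermal conformal correlators and holography,'' arXiv:2005.06877.

\bibitem{DZ} M.~Dodelson and A.~Zhiboedov, ``Gravitational orbits, double-twist mirage, and many-body scars,'' arXiv:2204.09749.

\bibitem{DGILZ} M.~Dodelson, A.~Grassi, C.~Iossa, D.~Panea Lichtig and A.~Zhiboedov, ``Holographic thermal correlators from supersymmetric instantons,'' arXiv:2206.07720.

\bibitem{Hu1} K.-W.~Huang, ``Toward null state equations in $d>2$,'' arXiv:2308.03229; ``Resummation of multi-stress tensors in higher dimensions,'' arXiv:2406.07458.

\bibitem{Hu2} K.-W.~Huang, ``A matrix view of holographic null-state equations in $d\geq2$,'' arXiv:2611.02855.

\bibitem{CLPV} N.~\v Ceplak, H.~Liu, A.~Parnachev and S.~Valach, ``Black hole singularity from OPE,'' arXiv:2404.17286.

\bibitem{FHMPS} A.~L.~Fitzpatrick, K.-W.~Huang, D.~Meltzer, E.~Perlmutter and D.~Simmons-Duffin, ``Model-dependence of minimal-twist OPEs in $d>2$ holographic CFTs,'' arXiv:2007.07382.

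\bibitem{PY} J.~Pitman and M.~Yor, ``A decomposition of Bessel bridges,'' Z.\ Wahrsch.\ Verw.\ Gebiete {\bf 59} (1982) 425.

\bibitem{BW} C.~M.~Bender and T.~T.~Wu, ``Anharmonic oscillator,'' Phys.\ Rev.\ {\bf 184} (1969) 1231.

\bibitem{LT} M.~Ledoux and M.~Talagrand, {\it Probability in Banach Spaces}, Springer (1991).

\bibitem{CT} J.~M.~Combes and L.~Thomas, ``Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators,'' Commun.\ Math.\ Phys.\ {\bf 34} (1973) 251.

\end{thebibliography}

\end{document}
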